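\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fsl}{\mathfrak{sl}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Alternating knots without tails]{Stability of colored $\fsl_N$ invariants:\\ alternating knots without tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
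We study the extreme coefficients of the quantum $\fsl_N$ invariants of alternating links colored by the $n$-th symmetric power of the vector representation. For $N=2$, Armond and Garoufalidis--L\^e proved that these coefficients stabilize as $n\to\infty$ to a power series, called the tail. We prove that this theorem fails for every $N\geq 3$: there is a prime alternating knot with $5N-4$ crossings whose lowest coefficient is $\pm(n+1)$ for all $n$. For $N=3$ it is the pretzel knot $P(3,3,3,2)$. These knots belong to a family of alternating links for which we determine exactly when the tail exists. When it does not, every coefficient is eventually a linear function of $n$, and we give a product formula for the slopes. We also construct prime alternating knots whose lowest coefficient grows with any prescribed polynomial degree.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

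This paper concerns the behaviour of quantum link invariants for large colors. Let $L$ be an oriented link in $S^3$, and let $J_{N,n}(L)$ be its quantum $\fsl_N$ invariant \cite{RT}, with every component colored by the $n$-th symmetric power of the vector representation. Up to a monomial, this is the colored HOMFLY-PT invariant for the one-row partition $(n)$, specialized at $a=q^N$. After dividing by a signed power of $q$, we obtain a polynomial
\begin{align*}
\widehat J_{N,n}(L)=b_0(n)+b_1(n)q+b_2(n)q^2+\cdots,\qquad b_0(n)>0.
\end{align*}
One says that $L$ has an \emph{$\fsl_N$ tail} if each $b_r(n)$ is independent of $n$ for large $n$.

For $N=2$ these are the colored Jones polynomials. Dasbach and Lin \cite{DL} proved that the first three coefficients stabilize for alternating knots, and conjectured that all of them do. Their conjecture was proved by Armond \cite{Ar}, who treated adequate links, and by Garoufalidis and L\^e \cite{GL}. Thus every alternating link has an $\fsl_2$ tail, and moreover $b_0(n)=1$.

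Several authors have looked for the same structure in higher rank. Garoufalidis and Vuong \cite{GV} conjectured a weaker form of stability for all knots and all simple Lie algebras, in which the coefficients may be quasi-polynomials in $n$. They proved it for torus knots in rank two, where non-alternating examples show that the dependence on $n$ does occur. Van der Veen \cite{vdV} computed extreme coefficients of the colored HOMFLY-PT polynomials of closed positive braids, and Kanade \cite{Ka} identified limits of the invariants of torus knots with characters of $W$-algebras. The closest result to ours is the theorem of Yuasa \cite{Yu}, that the $\fsl_3$ tail exists for adequate links whose twist regions are antiparallel. These works leave the following basic problem, which to our knowledge has not been decided for any $N\geq 3$.

\begin{problem}\label{prob}
Let $N\geq 3$. Does every alternating link have an $\fsl_N$ tail?
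\end{problem}

We show that the answer is negative for every $N$.

\begin{theorem}\label{thmA}
For every $N\geq 3$ there is a prime alternating knot $K_N$, with $5N-4$ crossings, such that the constant term of $\widehat J_{N,n}(K_N)$ is $n+1$ for all $n\geq 0$. In particular, $K_N$ has no $\fsl_N$ tail, even along a subsequence of colors. The knot $K_3$ is the pretzel knot $P(3,3,3,2)$.
\end{theorem}

Hence the hypothesis on the twist regions in Yuasa's theorem cannot be removed.

The knots $K_N$ lie in a family for which we can describe all the coefficients. Let $m\geq 1$ and $\bp=(p_1,\dots,p_{2m})$. Draw the complete bipartite graph $K_{2,m}$ in the plane as $m$ paths of length two with common endpoints. Replace the two edges of the $i$-th path by $p_{2i-1}$ and $p_{2i}$ parallel edges. Form a surface with a disc for each vertex and a half-twisted band for each edge, all the crossings being positive. Its oriented boundary is an alternating link $L(\bp)$. With $(q)_k=(1-q)\cdots(1-q^k)$, put
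\begin{align}
\Psi_p(q)&=\sum_{j\geq 0}(-1)^{pj}q^{pj(j+1)/2-j}(1-q^{2j+1}),\label{Psi}\\
A(q)&=\frac{\Psi_{p_1}(q)\Psi_{p_2}(q)\cdots\Psi_{p_{2m}}(q)}{(q)_{N-3}^{m}\,(q)_{N-2}\,(q)_{N-1}}.\label{A}
\end{align}
The $\Psi_p$ are the theta and false theta series which occur in the tails of the $(2,p)$ torus links \cite{AD}. For example, $\Psi_2=1$ and $\Psi_3=(q)_\infty$.

\begin{theorem}\label{thmB}
Let $N\geq 3$ and let all $p_i\geq 2$. Then $L(\bp)$ has an $\fsl_N$ tail if and only if $m\neq N-1$. If $m=N-1$, there is a series $B(q)\in q\Z[[q]]$, independent of $n$, such that
\begin{align*}
\widehat J_{N,n}(L(\bp))\equiv (n+1)A(q)+B(q)\pmod{q^{n+1}}\qquad\text{for all } n\geq 0.
\end{align*}
\end{theorem}

The series $B(q)$, and the tails for $m\neq N-1$, are given in Theorem \ref{thmstable}. The reason for the condition on $m$ is simple to state. We show that the lowest term of the invariant is governed by the sum
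\begin{align*}
\sum_{k=0}^{n}\frac{\dim_q W_k}{\big([k+1][k+N-2]\big)^{m}},
\end{align*}
where $[k]$ is the quantum integer and the highest weight of $W_k$ is $k$ times the highest root. The order in $q$ of the $k$-th summand is $(m-N+1)k$ plus a constant. For $m\neq N-1$ a single summand dominates, while for $m=N-1$ all $n+1$ summands contribute equally.

Next, we show that there is no bound on the degree of the growth, and that different ranks behave independently.

\begin{theorem}\label{thmC}
Let $d_3,d_4,\dots$ be nonnegative integers with $0<\sum_N d_N<\infty$. There is a prime alternating knot $K$ such that the constant term of $\widehat J_{N,n}(K)$ is $(n+1)^{d_N}$ for all $N\geq 3$ and $n\geq 0$.
\end{theorem}

We also show that every finite set of integers $N\geq 3$ is the exact set of ranks in which some alternating knot has no tail, see Corollary \ref{corranks}.

Our computations use the multiplicity-free $6j$-symbols of symmetric representations. Formulas for them were proposed by Nawata, Ramadevi and Zodinmawia \cite{NRZ}, and by Mironov, Morozov and Sleptsov \cite{MMS} in their study of pretzel links. We prove the formulas that we need, starting from the theory of $q$-Racah polynomials of Askey and Wilson \cite{AW}.

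Polynomial growth is allowed by the conjecture of \cite{GV}, so our examples do not contradict it. They show that such growth has to be allowed even for alternating knots and one-row colors. We make no claim about tails in which $a$ is kept as an independent variable.

\medskip
{\bf Questions}: Can the degree of growth of $b_0(n)$ be read from the Seifert graph of an arbitrary alternating link? Does a fixed alternating link have an $\fsl_N$ tail for all but finitely many $N$?
\medskip

Here is the plan of the paper. Section 2 collects the facts we use about quantum invariants and $q$-Racah polynomials. In Section 3 we compute the eigenvalues of a tangle made of two twist regions. In Section 4 we derive an exact formula for the invariants of $L(\bp)$, and prove Theorems \ref{thmA} and \ref{thmB}. Theorem \ref{thmC} is proved in Section 5. The appendix translates our notation for $q$-Racah polynomials into the standard one, and checks the smallest example by a direct computation.

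\section{Quantum invariants and $q$-Racah polynomials}

\subsection{Notations}
Throughout the rest of the paper, $N\geq 3$ and $n\geq 0$ unless stated otherwise. Let $v=q^{1/2}$ and
\begin{align}\label{qint}
[a]=\frac{v^a-v^{-a}}{v-v^{-1}}=v^{1-a}\,\frac{1-q^a}{1-q},\qquad [a]_i=[a][a+1]\cdots[a+i-1].
\end{align}
We also write $(x;q)_i=\prod_{t=0}^{i-1}(1-xq^t)$. The numbers
\begin{align*}
c_k=[k][k+N-1]\qquad\text{satisfy}\qquad c_k-c_a=[k-a][k+a+N-1].
\end{align*}
Rational functions are expanded at $q=0$, and $\ord f$ is the exponent of the lowest power of $q$ in $f$. We write $f\doteq g$ if $f=\pm q^{r}g$ for some rational number $r$.

\begin{definition}
For $f\neq 0$, let $\widehat f$ be the series with $\widehat f\doteq f$ which has order $0$ and positive constant term. The $\fsl_N$ tail of $L$ is the $q$-adic limit of $\widehat J_{N,n}(L)$ as $n\to\infty$, when it exists.
\end{definition}

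\subsection{Quantum invariants}
We work in the ribbon category of finite dimensional type $1$ modules over $U_q(\mathfrak{gl}_N)$, with scalars in $\mathbb{Q}(v)$, and use its graphical calculus \cite{RT,Tu}. We write $\tr$ for the quantum trace. The simple module $V_\lambda$ of highest weight $\lambda=(\lambda_1\geq\dots\geq\lambda_N)$ has quantum dimension and twist
\begin{align*}
\dim_qV_\lambda=\prod_{i<j}\frac{[\lambda_i-\lambda_j+j-i]}{[j-i]},\qquad \theta_\lambda=v^{\sum_i\lambda_i(\lambda_i+N+1-2i)}.
\end{align*}
A suitably oriented meridian colored by the vector representation $X$ acts on $V_\lambda$ by the scalar
\begin{align}\label{meridian}
\sum_{i=1}^N v^{2\lambda_i+N+1-2i}.
\end{align}

Let $V=V_{(n,0,\dots,0)}$. For a link $L$ given by a diagram, let $\langle L\rangle$ be the value of this diagram with all components colored by $V$. A change of framing, or the passage from $\mathfrak{gl}_N$ to $\fsl_N$, multiplies it by a monomial. So $J_{N,n}(L)\doteq\langle L\rangle$. The value of the unknot is
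\begin{align*}
\Delta=\dim_qV=\prod_{t=1}^{N-1}\frac{[n+t]}{[t]}.
\end{align*}
Since $\widehat\Delta$ has constant term $1$ and tends to $1/(q)_{N-1}$, dividing by $\Delta$ affects neither $b_0(n)$ nor the existence of a tail.

The Pieri rule gives
\begin{align*}
V\otimes V\cong\bigoplus_{j=0}^nU_j,\qquad V\otimes V^*\cong V^*\otimes V\cong\bigoplus_{k=0}^nW_k,
\end{align*}
where $U_j=V_{(n+j,n-j,0,\dots,0)}$ and $W_k=V_{(k,0,\dots,0,-k)}$. Their quantum dimensions are
\begin{align}
\delta_j&=\dim_qU_j=[2j+1]\prod_{t=1}^{N-2}\frac{[n+j+1+t][n-j+t]}{[t+1][t]},\label{deltaj}\\
D_k&=\dim_qW_k=\frac{[2k+N-1]}{[N-1]}\left(\frac{[N-1]_k}{[1]_k}\right)^2.\label{Dk}
\end{align}
In particular,
\begin{align}\label{delta0}
\frac{\delta_0}{\Delta}=\frac{\Delta\,[N-1]}{[n+1][n+N-1]}=\prod_{t=2}^{N-2}\frac{[n+t]}{[t]}.
\end{align}
Let $\sigma$ be the braiding of $V\otimes V$, and let $\tau$ be the double braiding of $V\otimes V^*$. They act on $U_j$ and on $W_k$ respectively by
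\begin{align}\label{braiding}
\sigma(j)=(-1)^{n-j}v^{j(j+1)-n},\qquad \tau(k)=q^{k(k+N-1)-n(n+N-1)}.
\end{align}
Indeed, a double braiding acts by a ratio of twists, and the sign of $\sigma(j)$ is the eigenvalue of the flip at $q=1$.

\subsection{$q$-Racah polynomials}
Let $s,a_1,a_2$ be integers, let $a_3=-n$, and put $s'=a_1+a_2+a_3-s-1$. For $0\leq l,x\leq n$, define
\begin{align*}
\mathcal R_l(x)&=\sum_{i=0}^{l}\frac{[-l]_i\,[l+s']_i\,[-x]_i\,[x+s]_i}{[1]_i\,[a_1]_i\,[a_2]_i\,[a_3]_i},\\
w_s(x)&=\frac{[2x+s]}{[s]}\,\frac{[s]_x}{[1]_x}\prod_{t=1}^3\frac{[a_t]_x}{[s+1-a_t]_x}.
\end{align*}

\begin{proposition}[\cite{AW}; see {\cite[Section 14.2]{KLS}}]\label{racah}
Each of the following identities holds whenever its denominators are nonzero:
\begin{align}\label{orth}
\sum_{x=0}^nw_s(x)\mathcal R_l(x)\mathcal R_{l'}(x)=
\begin{cases}w_{s'}(l)^{-1}\sum_{x=0}^nw_s(x),& l=l',\\ 0,& l\neq l',\end{cases}
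\end{align}
\begin{align}\label{diff}
[l][l+s']\mathcal R_l(x)={}&\frac{[x+s]\prod_t[x+a_t]}{[2x+s][2x+s+1]}\big(\mathcal R_l(x+1)-\mathcal R_l(x)\big)\\
&+\frac{[x]\prod_t[x+s-a_t]}{[2x+s-1][2x+s]}\big(\mathcal R_l(x-1)-\mathcal R_l(x)\big).\nonumber
\end{align}
\end{proposition}

We use the parameters $s=a_1=b$ and $a_2=n+N$, where $b=1$ or $b=N-1$. In both cases $s'=N-1$, and $\mathcal R_l(x)=R^b_x(c_l)$, where
\begin{align}\label{Rb}
R^b_x(t)=\sum_{i=0}^{x}(-1)^i\prod_{a=0}^{i-1}\frac{[x-a][x+b+a]}{[a+1][a+b]}\cdot\frac{t-c_a}{[n-a][n+N+a]}.
\end{align}
We set
\begin{align*}
P_l(j)=R^1_j(c_l),\qquad Q_l(k)=R^{N-1}_k(c_l).
\end{align*}
Then $P_l$ is a polynomial of exact degree $l$ in $[j][j+1]$, and $Q_l$ is a polynomial of exact degree $l$ in $c_k$, with $Q_l(0)=1$.

For $b=1$, comparison with \eqref{deltaj} gives $w_s(j)=\delta_j/\delta_0$. Almost all the factors of $w_{s'}$ cancel, and $w_{s'}(l)=[2l+N-1]/[N-1]$. As $\sum_j\delta_j=\Delta^2$, the $P_l$ are orthogonal for the weights $\delta_j$, with
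\begin{align}\label{normP}
\sum_{j=0}^n\delta_jP_l(j)^2=\frac{\Delta^2\,[N-1]}{[2l+N-1]}.
\end{align}
For $b=N-1$ we get $w_s(k)=D_k$, so the $Q_l$ are orthogonal for the weights $D_k$. Formula \eqref{diff} becomes
\begin{align}\label{TQ}
TQ_l=c_lQ_l,
\end{align}
where $T$ acts on functions on $\{0,\dots,n\}$ by
\begin{align}\label{T}
(Tf)(k)={}&\frac{[k+N-1]^2[n-k][n+k+N]}{[2k+N-1][2k+N]}\big(f(k)-f(k+1)\big)\\
&+\frac{[k]^2[n-k+1][n+k+N-1]}{[2k+N-2][2k+N-1]}\big(f(k)-f(k-1)\big).\nonumber
\end{align}
The values $f(-1)$ and $f(n+1)$ occur with coefficient zero.

\section{Tangles with four ends}

\subsection{Vertical and horizontal eigenvalues}
Let
\begin{align*}
\cA=\mathrm{End}(V\otimes V),\qquad \cB=\mathrm{End}(V\otimes V^*).
\end{align*}
We draw their elements as boxes with four ends NW, NE, SW, SE, composed vertically. In $\cA$ both sides are oriented upwards. In $\cB$ the left side is oriented upwards and the right side downwards. Both algebras are commutative of dimension $n+1$. We identify $x\in\cA$ with the function $x(j)$ given by its eigenvalues on the $U_j$, and $z\in\cB$ with the function $z(k)$ given by its eigenvalues on the $W_k$. Thus
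\begin{align*}
\tr x=\sum_j\delta_jx(j),\qquad \tr z=\sum_kD_kz(k).
\end{align*}
In particular, we regard $P_l$ as an element of $\cA$, and $Q_l$ as an element of $\cB$.

By duality, a box can also be read horizontally, as a morphism from its two west ends to its two east ends. The source and the target are each $V\otimes V^*$ or $V^*\otimes V$. Therefore
\begin{align*}
\cA=\bigoplus_{l=0}^n\cA_l,\qquad \cB=\bigoplus_{l=0}^n\cB_l,
\end{align*}
where $\cA_l$ and $\cB_l$ are the one-dimensional spaces of boxes which factor horizontally through $W_l$. For $z\in\cB$ the horizontal source and target coincide, and we denote the horizontal eigenvalue on $W_l$ by $z^h(l)$.

Let $y^\circ$ be the box $y$ rotated by $180$ degrees in the plane. Read horizontally, it is the morphism dual to $y$. Since $W_l$ is self-dual, $y^\circ$ factors horizontally through $W_l$ whenever $y$ does.

\begin{definition}
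Let $x,y$ lie both in $\cA$ or both in $\cB$. We define $x*y\in\cB$ by placing $y^\circ$ to the right of $x$ and joining the east ends of $x$ to the west ends of $y^\circ$. For $z\in\cB$, we let $\cl(z)$ be the scalar obtained by joining NW to NE and SW to SE.
\end{definition}

We have
\begin{align}\label{closure}
\cl(z)=\Delta\,z(0)=\sum_{l=0}^nD_lz^h(l),\qquad \cl(x*y)=\tr(xy).
\end{align}
The first equality holds because the arc joining SW to SE is the inclusion of the trivial summand $W_0$. The second holds because $\cl(z)$ is the horizontal quantum trace of $z$, after an isotopy in the sphere. For the third, slide $y^\circ$ along the two upper arcs until it sits on top of $x$.

\subsection{The change of basis}
The relation between the two kinds of eigenvalues is as follows.

\begin{proposition}\label{sixj}
For $z\in\cB$ and $x,y\in\cA$,
\begin{align}
z(k)&=\frac1\Delta\sum_{l=0}^nD_l\,z^h(l)\,Q_l(k),\label{rot}\\
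(Tz)^h(l)&=c_l\,z^h(l),\label{Th}\\
D_l\,(x*y)^h(l)&=\frac{[2l+N-1]}{\Delta^2\,[N-1]}\,\tr(xP_l)\tr(yP_l).\label{pair}
\end{align}
\end{proposition}

The proof rests on one lemma.

\begin{lemma}\label{lines}
The line $\cA_l$ is spanned by $P_l$, and the line $\cB_l$ is spanned by $Q_l$.
\end{lemma}

\begin{proof}
If $x\in\cA_l$ and $y\in\cA_{l'}$ with $l\neq l'$, then $x*y=0$ by Schur's lemma, so $\tr(xy)=0$ by \eqref{closure}. The lines $\cA_l$ are thus orthogonal for the form $\tr(xy)$. This form is nondegenerate, so none of them is isotropic.

Let $\Omega\in\cA$ consist of two vertical strands encircled by one meridian colored by $X$. By \eqref{meridian},
\begin{align*}
\Omega(j)=v^{2n+N-2}\big(v^{2j+1}+v^{-2j-1}\big)+\text{a constant},
\end{align*}
which is a polynomial of degree one in $[j][j+1]$. Its values for $0\leq j\leq n$ are distinct. The vertical line between the two strands meets the diagram of $\Omega^i$ only in the meridians, twice in each. So $\Omega^i$ factors horizontally through $(X\otimes X^*)^{\otimes i}$. This module has no weight $(l,0,\dots,0,-l)$ with $l>i$, and hence $\Omega^i\in\cA_0\oplus\dots\oplus\cA_i$.

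Comparing dimensions, $\cA_0\oplus\dots\oplus\cA_l$ is the space of polynomials of degree at most $l$ in $[j][j+1]$. Inside this space, $\cA_l$ is the orthogonal complement of the polynomials of smaller degree. It is therefore spanned by $P_l$.

The same argument applies to $\cB$. There the meridian has eigenvalue $v^{2k+N-1}+v^{-2k-N+1}$ plus a constant, which is a polynomial of degree one in $c_k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sixj}]
Let $E_l\in\cB_l$ be the horizontal projector onto $W_l$. By Lemma \ref{lines} it is a multiple of $Q_l$. By \eqref{closure}, $E_l(0)=D_l/\Delta$, so $E_l=D_lQ_l/\Delta$. Since $z=\sum_lz^h(l)E_l$, we obtain \eqref{rot}, and \eqref{Th} follows from \eqref{TQ}.

Let $x_l,y_l$ be the components of $x,y$ in $\cA_l$. The component of $x*y$ in $\cB_l$ is $x_l*y_l$, so \eqref{closure} gives
\begin{align*}
D_l\,(x*y)^h(l)=\tr(x_ly_l)=\frac{\tr(xP_l)\tr(yP_l)}{\tr(P_l^2)}.
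\end{align*}
Together with \eqref{normP}, this is \eqref{pair}.
\end{proof}

\subsection{Two twist regions}
We now compute the tangle $\sigma^p*\sigma^{p'}$. Define
\begin{align}\label{gF}
g(k)=\frac{[N-2]}{[k+1][k+N-2]},\qquad F_p(t)=\sum_{j=0}^n(-1)^{pj}q^{pj(j+1)/2}\,\frac{\delta_j}{\delta_0}\,R^1_j(t).
\end{align}

\begin{theorem}\label{twotwists}
For all integers $p,p'$, we have
\begin{align*}
\sigma^p*\sigma^{p'}=\sigma(0)^{p+p'}\,\frac{\delta_0}{\Delta}\;F_p(T)F_{p'}(T)\,g.
\end{align*}
\end{theorem}

The function $g$ arises from the following summation.

\begin{lemma}\label{sum}
For $0\leq k\leq n$,
\begin{align*}
\sum_{l=0}^n[2l+N-1]\,Q_l(k)=[n+1][n+N-1]\,g(k).
\end{align*}
\end{lemma}

\begin{proof}
Put
\begin{align*}
\phi_i(l)=\prod_{a=0}^{i-1}(c_l-c_a),\qquad \psi_i(l)=\prod_{a=0}^{i}[l+1-a][l+N-1+a].
\end{align*}
Then
\begin{align*}
\psi_i(l)-\psi_i(l-1)&=\phi_i(l)\big([l+1][l+N-1+i]-[l-i][l+N-2]\big)\\
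&=[i+1][2l+N-1]\,\phi_i(l).
\end{align*}
Since $\psi_i(-1)=0$, summation over $l$ gives
\begin{align*}
\sum_{l=0}^n[2l+N-1]\,\phi_i(l)=\frac{[n+1][n+N-1]}{[i+1]}\prod_{a=0}^{i-1}[n-a][n+N+a].
\end{align*}
Insert this in \eqref{Rb} with $b=N-1$. The sum in the lemma becomes $[n+1][n+N-1]$ times
\begin{align*}
\sum_{i=0}^k\frac{(-1)^i\phi_i(k)}{[1]_{i+1}[N-1]_i}=[N-2]\sum_{i=0}^k\frac{(-1)^i\phi_i(k)}{\prod_{a=0}^{i}(c_a-c_{-1})},
\end{align*}
where we used $c_a-c_{-1}=[a+1][a+N-2]$. The last sum is the Newton interpolation polynomial of the function $1/(t-c_{-1})$ at the nodes $c_0,\dots,c_k$, evaluated at $t=c_k$. Its value is $1/(c_k-c_{-1})$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{twotwists}]
By \eqref{braiding}, $\tr(\sigma^pP_l)=\sigma(0)^p\delta_0F_p(c_l)$. Formulas \eqref{rot}, \eqref{pair} and \eqref{TQ} give
\begin{align*}
\sigma^p*\sigma^{p'}=\frac{\sigma(0)^{p+p'}\delta_0^2}{\Delta^3\,[N-1]}\;F_p(T)F_{p'}(T)\sum_{l=0}^n[2l+N-1]\,Q_l.
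\end{align*}
Now apply Lemma \ref{sum} and the first equality in \eqref{delta0}.
\end{proof}

\section{The invariants of the links $L(\bp)$}

In this section all $p_i\geq 2$, and we put $e=m-N+1$.

\subsection{The diagrams}\label{diagrams}
The link $L(\bp)$ is the trace closure of the vertical product of the tangles
\begin{align*}
z_i=\sigma^{p_{2i-1}}*\sigma^{p_{2i}},\qquad 1\leq i\leq m.
\end{align*}
To see this, shade the region to the left of the tangles, the region to their right, and the disc between the two twist regions of each $z_i$. These $m+2$ regions are the discs of the surface in the introduction. Consequently,
\begin{align}\label{traceformula}
\langle L(\bp)\rangle=\sum_{k=0}^nD_k\,z_1(k)\cdots z_m(k).
\end{align}

All the crossings have the same type with respect to the shading, so the diagram is alternating. For $m\geq 2$ its Tait graph is loopless and $2$-connected, so the diagram is connected, reduced and prime. Such an alternating diagram represents a prime link \cite{Me}, and it has the minimal number of crossings \cite{Th}.

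If $p,p'$ are both odd, the two arcs of $\sigma^p*\sigma^{p'}$ join NW to NE and SW to SE. If exactly one of them is odd, the arcs join NW to SW and NE to SE. In neither case is there a closed component. So $L(\bp)$ is a knot when one of the $z_i$ is of the first kind and all the others are of the second kind. We define
\begin{align*}
K_N=L(3,3,\underbrace{3,2,\ \dots,\ 3,2}_{N-2\ \text{pairs}}).
\end{align*}
This is a prime alternating knot with $m=N-1$ and crossing number $5N-4$. For $N=3$ the graph is a $4$-cycle with multiple edges, and $K_3$ is the pretzel knot $P(3,3,3,2)$.

\subsection{The lowest coefficient}

\begin{theorem}\label{thmlowest}
The constant term of $\widehat J_{N,n}(L(\bp))$ is $n+1$ if $m=N-1$, and is $1$ otherwise.
\end{theorem}

To prove this, we rewrite Theorem \ref{twotwists} in terms of matrices over $\Z[[q]]$. Let
\begin{align*}
\alpha_k&=\frac{q^k(1-q^{k+N-1})^2}{(1-q^{2k+N-1})(1-q^{2k+N})},\qquad
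\gamma_k=\frac{q^{k+N-2}(1-q^{k})^2}{(1-q^{2k+N-2})(1-q^{2k+N-1})},\\
\eta_k&=\frac{g(k+1)}{g(k)}=q\,\frac{(1-q^{k+1})(1-q^{k+N-2})}{(1-q^{k+2})(1-q^{k+N-1})}.
\end{align*}
Define operators on functions on $\{0,\dots,n\}$ by
\begin{align}\label{Sn}
(S_nf)(k)={}&\alpha_k(1-q^{n-k})(1-q^{n+k+N})\big(f(k)-\eta_kf(k+1)\big)\\
&+\gamma_k(1-q^{n-k+1})(1-q^{n+k+N-1})\big(f(k)-\eta_{k-1}^{-1}f(k-1)\big),\nonumber\\
S_{n,a}={}&\frac{S_n-q^{n-a}(1-q^a)(1-q^{a+N-1})}{(1-q^{n-a})(1-q^{n+N+a})},\qquad 0\leq a<n.\label{Sna}
\end{align}
The second line of \eqref{Sn} is omitted for $k=0$. Because $N\geq 3$,
\begin{align}\label{rowbound}
\alpha_k,\quad \alpha_k\eta_k,\quad \gamma_k,\quad \gamma_k\eta_{k-1}^{-1}\quad\text{all lie in } q^k\Z[[q]].
\end{align}
So every $S_{n,a}$ is a matrix over $\Z[[q]]$. For $0\leq i\leq j$, let
\begin{align*}
\beta^{(p)}_{i,j}=(-1)^{pj+i}\,q^{(p-1)\binom{j+1}{2}+\binom{j-i}{2}}\;\frac{1-q^{2j+1}}{1-q}\;\frac{(q)_{j+i}}{(q)_{j-i}\,(q)_i^2},
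\end{align*}
and for $j\leq n$, let
\begin{align*}
\varepsilon_{n,j}=\prod_{t=1}^{N-2}\frac{(1-q^{n+j+1+t})(1-q^{n-j+t})}{(1-q^{n+1+t})(1-q^{n+t})}.
\end{align*}

\begin{lemma}\label{Mlemma}
Let $G$ be the operator of multiplication by $g$. Then
\begin{align}\label{conj}
G^{-1}\,\frac{T-c_a}{[n-a][n+N+a]}\,G=v\,S_{n,a}\qquad(0\leq a<n),
\end{align}
and the operator $M_{p,n}=G^{-1}F_p(T)G$ is given by
\begin{align}\label{Mpn}
M_{p,n}=\sum_{0\leq i\leq j\leq n}\beta^{(p)}_{i,j}\,\varepsilon_{n,j}\,S_{n,0}S_{n,1}\cdots S_{n,i-1}.
\end{align}
For $p\geq 2$ it is a matrix over $\Z[[q]]$ which is congruent to the identity modulo $q$.
\end{lemma}

\begin{proof}
Put $\kappa=(1-q)^2v^{2n+N-3}$. Substituting \eqref{qint} into \eqref{T}, we find $\kappa\,G^{-1}TG=S_n$. In the same way,
\begin{align*}
\kappa\,c_a&=q^{n-a}(1-q^a)(1-q^{a+N-1}),\\
\kappa\,[n-a][n+N+a]&=v^{-1}(1-q^{n-a})(1-q^{n+N+a}).
\end{align*}
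This proves \eqref{conj}. Next, \eqref{qint} and \eqref{deltaj} give
\begin{align*}
\prod_{a=0}^{i-1}\frac{v\,[j-a][j+1+a]}{[a+1]^2}=q^{\binom{j-i}{2}-\binom j2}\frac{(q)_{j+i}}{(q)_{j-i}\,(q)_i^2},\qquad
\frac{\delta_j}{\delta_0}=q^{-j}\,\frac{1-q^{2j+1}}{1-q}\,\varepsilon_{n,j}.
\end{align*}
Inserting these and \eqref{conj} into \eqref{Rb} and \eqref{gF}, we obtain \eqref{Mpn}. The term $j=0$ is the identity. For $p\geq 2$ we have
\begin{align}\label{betabound}
\beta^{(p)}_{i,j}\in q^{j}\Z[[q]],
\end{align}
so all the other terms are divisible by $q$.
\end{proof}

By \eqref{Dk} and \eqref{gF}, $D_k\,g(k)^m=q^{ek}\omega_k$, where
\begin{align}\label{omega}
\omega_k=\frac{1-q^{2k+N-1}}{1-q^{N-1}}\left(\frac{(q^{k+1};q)_{N-2}}{(q)_{N-2}}\right)^{2}\left(\frac{(1-q)(1-q^{N-2})}{(1-q^{k+1})(1-q^{k+N-2})}\right)^{m}.
\end{align}
Let $\one$ denote the constant function $1$.

\begin{proposition}\label{exact}
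For all $n\geq 0$,
\begin{align}\label{exactformula}
J_{N,n}(L(\bp))\doteq\left(\frac{(q^{n+2};q)_{N-3}}{(q^2;q)_{N-3}}\right)^{m}\sum_{k=0}^nq^{ek}\,\omega_k\prod_{i=1}^m\big(M_{p_{2i-1},n}M_{p_{2i},n}\one\big)(k).
\end{align}
\end{proposition}

\begin{proof}
Theorem \ref{twotwists} says that
\begin{align}\label{zi}
z_i(k)=\sigma(0)^{p_{2i-1}+p_{2i}}\,\frac{\delta_0}{\Delta}\;g(k)\,\big(M_{p_{2i-1},n}M_{p_{2i},n}\one\big)(k).
\end{align}
Substitute this into \eqref{traceformula}, and use the second equality in \eqref{delta0}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thmlowest} and \ref{thmA}]
In \eqref{exactformula}, the prefactor and the $\omega_k$ lie in $1+q\Z[[q]]$. So does each factor of the product, by Lemma \ref{Mlemma}. The lowest coefficient of the right hand side is therefore that of $\sum_{k=0}^nq^{ek}$. It equals $n+1$ for $e=0$, and $1$ otherwise. This proves Theorem \ref{thmlowest}. Applied to the knot $K_N$ of Section \ref{diagrams}, it gives Theorem \ref{thmA}.
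\end{proof}

\subsection{The higher coefficients}
We now let $n$ tend to infinity. On functions $f\colon\Z_{\geq 0}\to\Z[[q]]$, define
\begin{align*}
(Sf)(k)&=\alpha_k\big(f(k)-\eta_kf(k+1)\big)+\gamma_k\big(f(k)-\eta_{k-1}^{-1}f(k-1)\big),\\
M_p&=\sum_{0\leq i\leq j}\beta^{(p)}_{i,j}\,S^i.
\end{align*}
The term containing $\gamma_0$ is again omitted. For $p\geq 2$ the sum converges $q$-adically, by \eqref{rowbound} and \eqref{betabound}. The series
\begin{align*}
t_k=\frac{\omega_k}{(q^2;q)_{N-3}^m}\prod_{i=1}^m\big(M_{p_{2i-1}}M_{p_{2i}}\one\big)(k),\qquad k\geq 0,
\end{align*}
lie in $1+q\Z[[q]]$ and do not depend on $n$. The following statement contains Theorem \ref{thmB}.

\begin{theorem}\label{thmstable}
Let $A=A(q)$ be the series \eqref{A}. The sum $B=\sum_{k\geq 0}(t_k-A)$ converges in $q\Z[[q]]$. For every $n\geq 0$ we have, modulo $q^{n+1}$,
\begin{align*}
\widehat J_{N,n}(L(\bp))\equiv
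\begin{cases}
A/(1-q^{N-1-m}),& m<N-1,\\
(n+1)A+B,& m=N-1,\\
\sum_{k\geq 0}q^{(m-N+1)k}\,t_k,& m>N-1.
\end{cases}
\end{align*}
\end{theorem}

We need two estimates, one for large $n$ and one for large $k$.

\begin{lemma}\label{largen}
Let $p\geq 2$, let $f\colon\Z_{\geq0}\to\Z[[q]]$, and let $f|_n$ be its restriction to $\{0,\dots,n\}$. Then
\begin{align*}
M_{p,n}(f|_n)\equiv(M_pf)|_n\pmod{q^{n+1}}.
\end{align*}
\end{lemma}

\begin{proof}
We first claim that $S_n(f|_n)\equiv(Sf)|_n$ modulo $q^n$. At $k<n$, the extra factors in \eqref{Sn} are congruent to $1$ modulo $q^{n-k}$, and they multiply terms divisible by $q^k$, by \eqref{rowbound}. At $k=n$ both sides are divisible by $q^n$. This proves the claim. By \eqref{Sna}, it follows that $S_{n,a}(f|_n)\equiv(Sf)|_n$ modulo $q^{n-a}$.

Let $1\leq j\leq n$ and $i\leq j$. Since $\varepsilon_{n,j}\equiv 1$ modulo $q^{n-j+1}$, we get
\begin{align*}
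\varepsilon_{n,j}\,S_{n,0}\cdots S_{n,i-1}(f|_n)\equiv(S^if)|_n\pmod{q^{n-j+1}}.
\end{align*}
By \eqref{betabound}, the corresponding terms of $M_{p,n}$ and $M_p$ agree modulo $q^{n+1}$. The terms with $j=0$ are both the identity, and the terms of $M_p$ with $j>n$ are divisible by $q^{n+1}$.
\end{proof}

\begin{lemma}\label{largek}
For all $k\geq 0$, we have $t_k\equiv A\pmod{q^{k+1}}$.
\end{lemma}

\begin{proof}
If $i\geq 1$, then $(S^if)(k)$ is divisible by $q^k$ by \eqref{rowbound}, and $\beta^{(p)}_{i,j}$ is divisible by $q$. The terms with $i=0$ add up to $\sum_j\beta^{(p)}_{0,j}=\Psi_p/(1-q)$. Hence
\begin{align*}
(M_pf)(k)\equiv\frac{\Psi_p}{1-q}\,f(k)\pmod{q^{k+1}}.
\end{align*}
On the other hand, \eqref{omega} and the identity $(q^2;q)_{N-3}=(q)_{N-2}/(1-q)$ give
\begin{align*}
\frac{\omega_k}{(q^2;q)_{N-3}^m}\equiv\frac{(1-q)^{2m}}{(q)_{N-3}^m\,(q)_{N-2}\,(q)_{N-1}}\pmod{q^{k+1}}.
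\end{align*}
Applying the first congruence to each of the $2m$ operators in $t_k$ and multiplying by the second, we obtain the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmstable}]
The assertion about $B$ follows from Lemma \ref{largek}. Note that $(q^{n+2};q)_{N-3}\equiv 1$ modulo $q^{n+1}$. So Proposition \ref{exact} and Lemma \ref{largen} give, modulo $q^{n+1}$,
\begin{align*}
\widehat J_{N,n}(L(\bp))\equiv\sum_{k=0}^nq^{ek}t_k\quad(e\geq 0),\qquad
\widehat J_{N,n}(L(\bp))\equiv\sum_{k=0}^nq^{|e|(n-k)}t_k\quad(e<0).
\end{align*}
For $e>0$ the sum can be extended to all $k\geq 0$. For $e=0$ it equals $(n+1)A+\sum_{k\leq n}(t_k-A)$, and the terms of $B$ with $k>n$ are divisible by $q^{n+1}$. For $e<0$, Lemma \ref{largek} shows that $q^{|e|(n-k)}(t_k-A)$ is divisible by $q^{n+1}$. We may then replace each $t_k$ by $A$ and sum the geometric series.
\end{proof}

\section{Growth of higher degree}

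\subsection{Prescribing the ranks}
Since $\langle K\#K'\rangle=\langle K\rangle\langle K'\rangle/\Delta$, Theorem \ref{thmstable} has the following consequence.

\begin{corollary}\label{corranks}
Let $\Sigma$ be a finite set of integers, all at least $3$, and let $K$ be the connected sum of the knots $K_{N'}$ for $N'\in\Sigma$. Then $K$ is alternating, and for $N\geq 2$ it has an $\fsl_N$ tail if and only if $N\notin\Sigma$.
\end{corollary}

\begin{proof}
A connected sum of alternating knots is alternating, so the case $N=2$ is covered by \cite{Ar,GL}. Let $N\geq 3$. By Theorem \ref{thmstable}, each summand with $N'\neq N$ has an $\fsl_N$ tail with constant term $1$. So $K$ has a tail if $N\notin\Sigma$. If $N\in\Sigma$, the constant term of $\widehat J_{N,n}(K)$ is $n+1$.
\end{proof}

\subsection{Prime knots}
To obtain prime knots, we open each $K_{N'}$ into a tangle with four ends and join these tangles by a long twist region. Let $m\geq 2$ and all $p_i\geq 2$. In the notation of Section \ref{diagrams}, put
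\begin{align*}
Z=z_2\cdots z_m,\qquad Y=z_1*Z\in\cB.
\end{align*}

\begin{lemma}\label{open}
We have $Y(0)=\langle L(\bp)\rangle/\Delta$, and
\begin{align*}
\ord Y(k)\geq\ord Y(0)-\binom k2\qquad(0\leq k\leq n).
\end{align*}
\end{lemma}

\begin{proof}
The first statement is \eqref{closure}. Horizontal eigenvalues multiply under $*$, so \eqref{Th} implies $f(T)Y=(f(T)z_1)*Z$ for every polynomial $f$. Since $Q_l(k)=R^{N-1}_k(c_l)$, formulas \eqref{rot}, \eqref{Th} and \eqref{closure} give
\begin{align*}
\Delta\,Y(k)=\cl\big(R^{N-1}_k(T)Y\big)=\tr\big((R^{N-1}_k(T)z_1)\,Z\big).
\end{align*}
We evaluate this trace by means of \eqref{zi}. The result is the same sum as for $\langle L(\bp)\rangle$ in Proposition \ref{exact}, with the same prefactor, except that the operator $G^{-1}R^{N-1}_k(T)G$ is applied to $M_{p_1,n}M_{p_2,n}\one$.

By \eqref{qint},
\begin{align*}
\ord\frac{v\,[k-a][k+N-1+a]}{[a+1][a+N-1]}=-(k-1-a)\qquad(0\leq a<k).
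\end{align*}
Hence, by \eqref{Rb} and \eqref{conj}, all the entries of $G^{-1}R^{N-1}_k(T)G$ have order at least $-\binom k2$. So the order of each summand drops by at most $\binom k2$. Finally, $\ord\langle L(\bp)\rangle$ is the least of the orders of its summands, by the proof of Theorem \ref{thmlowest}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Let $r=\sum_Nd_N$, and let $N_1,\dots,N_r$ be a list in which each $N$ occurs $d_N$ times. Let $Y_t$ be the tangle $Y$ associated with $K_{N_t}$, and put $z_0=\sigma^3*\sigma^3$. We define $K$ to be the trace closure of
\begin{align*}
z_0\,\tau^{r}\,Y_1\cdots Y_r.
\end{align*}
The arcs of $z_0$ join NW to NE and SW to SE. Those of $\tau^r$ and of each $Y_t$ join NW to SW and NE to SE. None of these tangles has a closed component, so $K$ is a knot.

Take the checkerboard shading in which the regions to the left and to the right of the tangles are shaded. Every crossing lies in a vertical twist region with shaded regions on its two sides, and as an unoriented crossing it has the type of $\sigma$. So the diagram is alternating. Its Tait graph is a parallel composition of at least two series-parallel networks, and is therefore loopless and $2$-connected. By \cite{Me}, $K$ is prime.

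Now fix $N\geq 3$. We have
\begin{align*}
\langle K\rangle=\sum_{k=0}^nD_k\,z_0(k)\,\tau(k)^r\,Y_1(k)\cdots Y_r(k).
\end{align*}
By \eqref{Dk}, \eqref{zi}, \eqref{braiding} and Lemma \ref{open}, the order of the $k$-th summand exceeds the order of the summand $k=0$ by at least
\begin{align*}
-(N-1)k+k+rk(k+N-1)-r\binom k2,
\end{align*}
which is positive for $k\geq 1$. Hence the lowest term of $\langle K\rangle$ is that of
\begin{align*}
z_0(0)\,\tau(0)^r\,\Delta^{-r}\prod_{t=1}^r\langle K_{N_t}\rangle.
\end{align*}
The first three factors have lowest coefficient $\pm1$. By Theorem \ref{thmlowest}, the lowest coefficient of $\langle K_{N_t}\rangle$ is $\pm(n+1)$ if $N_t=N$, and $\pm1$ otherwise. Their product is $\pm(n+1)^{d_N}$.
\end{proof}

\section{Appendix}

\subsection{The standard notation for $q$-Racah polynomials}
In \cite[Section 14.2]{KLS}, the $q$-Racah polynomial of degree $l$ is
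\begin{align*}
{}_4\phi_3\left(\begin{matrix}q^{-l},\ \alpha\beta q^{l+1},\ q^{-x},\ \gamma\delta q^{x+1}\\ \alpha q,\ \beta\delta q,\ \gamma q\end{matrix}\;;q,q\right).
\end{align*}
Our parameters correspond to
\begin{align*}
\alpha=q^{a_1-1},\qquad \beta=q^{s'-a_1},\qquad \gamma=q^{a_3-1},\qquad \delta=q^{s-a_3},
\end{align*}
so that $\gamma q=q^{-n}$, $\alpha\beta q=q^{s'}$ and $\gamma\delta q=q^s$. When the quantum integers are expanded by \eqref{qint}, the powers of $v$ in the $i$-th term of $\mathcal R_l(x)$ combine to $q^i$. So $\mathcal R_l(x)$ is exactly this series. The powers of $v$ in $w_s(x)$ combine to $(\alpha\beta q)^{-x}$, so $w_s$ is the standard weight, and $w_{s'}(l)^{-1}$ is the ratio of the squared norms in degrees $l$ and $0$. Formula \eqref{diff} is the standard difference equation divided by $v^{s'}(v-v^{-1})^2$.

\subsection{The smallest example}
Let $N=3$ and $K_3=P(3,3,3,2)$. Then
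\begin{align*}
A=\frac{(q)_\infty^3}{(1-q)^2(1-q^2)}=1-q-2q^2-q^3+\cdots.
\end{align*}
Modulo $q^2$ we have $M_3\equiv 1$ and $M_2\equiv 1+q(1-S)$. Since $(S\one)(0)\equiv 1$ modulo $q$, we get $t_0\equiv 1$ and $B\equiv q$ modulo $q^2$. Theorem \ref{thmstable} therefore gives
\begin{align}\label{example}
\widehat J_{3,n}(K_3)=(n+1)-nq+O(q^2)\qquad(n\geq 1).
\end{align}

For $n=1$ this can be checked with Kuperberg's $\fsl_3$ webs \cite{Ku}. Let $H$ be $[2]$ times the projector onto $U_0$. Then
\begin{align*}
\sigma^2=v^2+(v^{-1}-v)H,\qquad \sigma^3=v^3-(v^{-2}-1+v^2)H.
\end{align*}
Choosing $H$ in all four twist regions produces the graph of a cube, whose value is $2[2]^2[3]$. Choosing it in exactly $i<4$ regions gives $[2]^i[3]^{4-i}$. After multiplication by $-v^{11}$, only two terms survive modulo $q^2$. They are the cube and the web in which $H$ is chosen in the three regions with three crossings. Their sum is
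\begin{align*}
2(1-q)^4(1+q)^3+q\equiv 2-q\pmod{q^2},
\end{align*}
in agreement with \eqref{example}.

\end{document}
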